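\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[A short proof of Johnston's theorem]{A short proof of Johnston's theorem on creating convexity in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\conv_k(A)$ for the set of convex combinations of $k$ points of a set $A\subseteq\R^n$. Johnston proved that there are balanced sets $A$ of almost full Gaussian measure for which $\conv_k(A)$ has no large convex subset, even when $k$ is of order $\sqrt{\log\log n}$. We give a one-page proof, which also extends the range of $k$ to order $\sqrt{\log n}$. For a set $A$ defined by two explicit inequalities, the triangle inequality keeps $\conv_k(A)$ away from the vertices of a certain cube, while Jensen's inequality and Gaussian concentration force every large convex set to come close to one of them. A variant of the argument reaches $k$ of order $\log n$.
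\end{abstract}

\maketitle

\section{Introduction and overview}

\subsection{Background}
For $A\subseteq\R^n$ and an integer $k\geq1$, let
\begin{align*}
\conv_k(A):=\Big\{\sum_{i=1}^k\lambda_is_i \;:\; s_i\in A,\ \lambda_i\geq0,\ \sum_{i=1}^k\lambda_i=1\Big\}.
\end{align*}
These sets increase with $k$, and by Carath\'eodory's theorem they fill the convex hull of $A$ once $k=n+1$. We measure the size of sets with the standard Gaussian measure $\gamma_n$, and we call $A$ \emph{balanced} if $\lambda A\subseteq A$ whenever $|\lambda|\leq1$.

Talagrand \cite{T95,T10} asked whether a number of Minkowski additions independent of $n$ suffices to produce a large convex set from a large balanced set. Following work of Song \cite{song}, the question was answered positively by Hua, Song and Tudose \cite{HST}. It is now known that $A+A+A$ has a convex subset of measure at least $1/2$ as soon as $\gamma_n(A)>2/3$; see Mazhar \cite{mazhar} and Ercan \cite{ercan}. Johnston had shown earlier that convex combinations cannot take the place of sums:

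\begin{thm}[Johnston {\cite[Theorem 1.3]{J}}]\label{thm:J}
There are universal constants $c,C>0$ with the following property. For $n\geq1$ and $\varepsilon\in(1/n,1/2]$, one can find a balanced set $A_n\subseteq\R^n$ with $\gamma_n(A_n)\geq1-C/n$ such that, for all integers $k$ with
\begin{align}\label{eq:range}
1\leq k\leq c\sqrt{\log\log n-\log\log(1/\varepsilon)}-C,
\end{align}
every convex set $K\subseteq\conv_k(A_n)$ has $\gamma_n(K)<\varepsilon$.
\end{thm}

The purpose of this article is to give a short proof of Theorem \ref{thm:J}. The proof delivers a stronger statement.

\begin{thm}\label{thm:main}
Let $n,k\geq1$ and put $\theta:=\exp(-e^{-12k^2}n)$. There is a balanced set $A\subseteq\R^n$ with $\gamma_n(A)\geq1-2\theta$ such that every convex set $K\subseteq\conv_k(A)$ has $\gamma_n(K)\leq\theta$.
\end{thm}

For fixed $k$, the convex subsets of $\conv_k(A)$ are thus exponentially small in $n$. Moreover $\theta\leq e^{-\sqrt n}$ throughout the range $k\leq\frac15\sqrt{\log n}$. A modification of the argument, which is not needed for Theorem \ref{thm:J}, extends this range to $k\leq\frac1{32}\log n$:

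\begin{thm}\label{thm:log}
For $1\leq k\leq n$, Theorem \ref{thm:main} also holds with $\theta:=\exp(-e^{-16k}n)$.
\end{thm}

\subsection{Overview of our proof}\label{sec:overview}
Let $Z$ be a standard Gaussian variable, let $G=(G^1,\ldots,G^n)$ have law $\gamma_n$, and put
\[ m:=\E|Z|=\sqrt{2/\pi}<1. \]
The obstruction to convexity is the set of cube vertices $\{-m,m\}^n$. Here is the idea. A vertex has about the same $\ell^1$ norm as a typical Gaussian vector. If it is a convex combination of $k$ typical vectors, there can therefore be almost no cancellation between them. But one of these vectors has weight at least $1/k$, and a positive proportion of its coordinates exceed $k$. Without cancellation, the combination exceeds $1$, and hence $m$, in those coordinates.

To make this precise, fix $n$ and $k$. For $s=(s^1,\ldots,s^n)\in\R^n$ and $t\in(0,\infty]$, define
\begin{align*}
F_t(s):=\frac1n\sum_{j=1}^n\min(|s^j|,t),\qquad m_t:=\E F_t(G)=\E\min(|Z|,t).
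\end{align*}
Note that $m_\infty=m$. By Cauchy--Schwarz, each $F_t$ is $n^{-1/2}$-Lipschitz; distances are Euclidean throughout. Our set is
\begin{align}\label{eq:A}
A:=\{s\in\R^n: F_k(s)\leq m_k+\delta,\ F_\infty(s)\leq m+\delta\},\qquad\text{where }\ \delta:=\frac{m-m_k}{2k}.
\end{align}
We need three facts, each of which is proved in a few lines in Section \ref{sec:proofs}.

\begin{prop}\label{prop:large}
The set $A$ is balanced, and $\gamma_n(A)\geq1-2e^{-n\delta^2/2}$.
\end{prop}

\begin{prop}\label{prop:far}
Every point of $\conv_k(A)$ is at distance at least $\delta\sqrt n$ from every point of $\{-m,m\}^n$.
\end{prop}

\begin{prop}\label{prop:near}
Let $V=\E[G\mid\mathcal F]$ for some $\sigma$-algebra $\mathcal F$, and let $r>0$. If $K$ is a nonempty convex set and $\dist(V,K)\geq r$ almost surely, then $\gamma_n(K)\leq e^{-r^2/2}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:large}, \ref{prop:far} and \ref{prop:near}]
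Let $\mathcal F$ be generated by the signs of $G^1,\ldots,G^n$. Then $V=\E[G\mid\mathcal F]$ has coordinates $V^j=m\,\mathrm{sign}(G^j)$, so $V\in\{-m,m\}^n$. By Propositions \ref{prop:far} and \ref{prop:near}, every convex $K\subseteq\conv_k(A)$ has $\gamma_n(K)\leq e^{-n\delta^2/2}$. In view of Proposition \ref{prop:large}, it remains to check that $\delta^2/2\geq e^{-12k^2}$. We have
\[ m-m_k=\E(|Z|-k)_+\geq\P(k+1\leq|Z|\leq k+2)\geq me^{-(k+2)^2/2}, \]
and so $\delta^2/2\geq e^{-(k+2)^2}/(4\pi k^2)\geq e^{-9k^2}e^{-3k^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Take $c=1/5$ and $C=2$. Since
\[ \log\log n-\log\log(1/\varepsilon)\leq\log(2\log n)\leq\log n, \]
every $k$ in \eqref{eq:range} is at most $k_0:=\lfloor\frac15\sqrt{\log n}\rfloor$. If $k_0=0$, take $A_n=\R^n$. Otherwise let $A_n$ be the set given by Theorem \ref{thm:main} for $k_0$. Then $\theta\leq e^{-\sqrt n}\leq1/n<\varepsilon$, and $\conv_k(A_n)\subseteq\conv_{k_0}(A_n)$ for all $k\leq k_0$.
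\end{proof}

\subsection{Further discussion and related work}
The closest earlier work is Johnston's original proof \cite{J}, which is the only proof of Theorem \ref{thm:J} that we know of. We keep its three-part plan: define $A$ through statistics of the coordinates, bound a statistic on $\conv_k(A)$, and show that any large convex set violates the bound. Johnston traces the use of coordinate statistics to Talagrand \cite{T95}. Two further ideas come from \cite{J}. Our inequality \eqref{eq:trunc} is a version of the truncation of dual functions in the proof of \cite[Theorem 4.2]{J}, which also yields a gap of size $e^{-Ck^2}$. Conditioning on signs corresponds to Johnston's box-product coupling, with threshold zero and infinitely many copies.

The main saving is in the third part of the plan. In \cite{J}, the required point of $K$ is built by averaging $d$ random rearrangements of one vector. Analysing this average takes variance estimates for random copulas and a large deviation bound for conditioned Gaussians. All $d$ rearrangements must fall in $K$ at once, which limits $d$ to order $\log n/\log(1/\varepsilon)$ and causes the second logarithm in \eqref{eq:range}. Proposition \ref{prop:near} replaces this entire construction. A second saving comes from using the Lipschitz statistic $F_1$ in place of the proportion of coordinates above $1$. With it, there is no need for Wasserstein distances, couplings or the Dvoretzky--Kiefer--Wolfowitz inequality.

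We claim no novelty for the ingredients of Proposition \ref{prop:near}. Applying Jensen's inequality given the signs of $G$ is the classical way to compare Rademacher and Gaussian averages \cite[Section 4.2]{LT}. The link between sets that meet all large convex sets and random vectors dominated by a Gaussian appears in subgaussian form in Dadush, Garg, Lovett and Nikolov \cite{DGLN}, and is central to \cite{song,HST}. Ercan \cite{ercan} proves a result in the direction converse to Proposition \ref{prop:near}: a compact set meeting every bounded open convex set of measure at least $1/2$ supports a law dominated by $\gamma_n$ in convex order.

We do not know whether the order $\log n$ reached by Theorem \ref{thm:log} is optimal.

\subsection{Overview}
The rest of the article has three parts.
\begin{itemize}
\item Section \ref{sec:proofs} proves the three propositions, which completes the proofs of Theorems \ref{thm:J} and \ref{thm:main}.
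\item Section \ref{sec:log} proves the refinement in Theorem \ref{thm:log}.
\item Appendix \ref{sec:app} is optional. It shows that for Theorem \ref{thm:J}, the one result we quote can be replaced by a Chernoff bound.
\end{itemize}

\section{Proofs of the three propositions}\label{sec:proofs}

We use the standard Gaussian concentration inequality \cite[Theorem 5.6]{BLM}: if $f:\R^n\to\R$ is $L$-Lipschitz and $r>0$, then
\begin{align}\label{eq:conc}
\P\big(f(G)\geq\E f(G)+r\big)\leq e^{-r^2/(2L^2)}.
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:large}]
We have $F_t(\lambda s)\leq F_t(s)$ for $|\lambda|\leq1$, so $A$ is balanced. By \eqref{eq:conc} with $L=n^{-1/2}$, each of the two conditions in \eqref{eq:A} fails on a set of measure at most $e^{-n\delta^2/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:far}]
Let $u=\sum_{i=1}^k\lambda_is_i$ be a convex combination of points of $A$, labelled so that $\lambda_1\geq1/k$. For each coordinate $j$ and each $t>0$,
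\begin{align}\label{eq:trunc}
\min(|u^j|,t/k)\leq\lambda_1\min(|s_1^j|,t)+\sum_{i=2}^k\lambda_i|s_i^j|.
\end{align}
Indeed, if $|s_1^j|\leq t$ this follows from the triangle inequality, and otherwise the right-hand side is at least $\lambda_1t\geq t/k$. Taking $t=k$ and averaging over $j$, we get
\begin{align*}
F_1(u)\leq\lambda_1(m_k+\delta)+(1-\lambda_1)(m+\delta)=m+\delta-2k\lambda_1\delta\leq m-\delta.
\end{align*}
Since $m<1$, every $v\in\{-m,m\}^n$ has $F_1(v)=m$. As $F_1$ is $n^{-1/2}$-Lipschitz, it follows that $\|u-v\|_2\geq\delta\sqrt n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:near}]
The function $f(x):=\dist(x,K)$ is $1$-Lipschitz, and it is convex because $K$ is. By Jensen's inequality, $\E f(G)\geq\E f(V)\geq r$. Since $f$ vanishes on $K$, applying \eqref{eq:conc} to $-f$ gives
\[ \gamma_n(K)\leq\P\big(f(G)\leq\E f(G)-r\big)\leq e^{-r^2/2}.\qedhere \]
\end{proof}

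\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

The $k^2$ in Theorem \ref{thm:main} reflects the probability that $|Z|$ exceeds its mean by a factor of order $k$. This probability is much larger for $M:=\min(|G^1|,\ldots,|G^k|)$. We claim that
\begin{align}\label{eq:M}
\E M\leq2/k\qquad\text{and}\qquad\E(M-2)_+\geq e^{-6k}.
\end{align}
For $x>0$ we have
\[ -\frac{\mathrm d}{\mathrm dx}\log\P(|Z|>x)=\E[Z\mid Z>x]\geq\E[Z\mid Z>0]=m\geq\tfrac12. \]
Hence $\P(M>x)\leq e^{-kx/2}$, which gives the first bound. The second follows from $\E(M-2)_+\geq\P(|Z|\geq3)^k$ and $\P(|Z|\geq3)>0.0026>e^{-6}$.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Choose disjoint blocks $B_1,\ldots,B_N\subseteq\{1,\ldots,n\}$ of size $k$, where $N:=\lfloor n/k\rfloor\geq n/(2k)$. A \emph{transversal} is a set consisting of one index from each block. For $t>0$, define
\begin{align}
H_t(s)&:=\frac1n\max_{J\text{ transversal}}\Big(\sum_{j\in J}\min(|s^j|,t)+\sum_{j\notin J}|s^j|\Big)\label{eq:H1}\\
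&\phantom{:}=F_\infty(s)-\frac1n\sum_{\ell=1}^N\Big(\min_{j\in B_\ell}|s^j|-t\Big)_+.\label{eq:H2}
\end{align}
By \eqref{eq:H1}, $H_t$ is $n^{-1/2}$-Lipschitz and nondecreasing in each $|s^j|$. Put
\[ \eta:=\frac{m-\E H_2(G)}{2k}=\frac{N\,\E(M-2)_+}{2kn}\geq\frac{e^{-6k}}{4k^2}, \]
where we used \eqref{eq:H2} and \eqref{eq:M}. Since $32k^4\leq e^{4k}$, we have $\eta^2/2\geq e^{-16k}$, that is, $e^{-n\eta^2/2}\leq\theta$. We now repeat the three steps of Section \ref{sec:proofs}.

First, the set
\[ A':=\{s\in\R^n:H_2(s)\leq\E H_2(G)+\eta,\ F_\infty(s)\leq m+\eta\} \]
is balanced, and $\gamma_n(A')\geq1-2\theta$ by \eqref{eq:conc}.

Second, let $u=\sum_{i=1}^k\lambda_is_i$ be a convex combination of points of $A'$ with $\lambda_1\geq1/k$. Given a transversal $J$, use \eqref{eq:trunc} with $t=2$ for $j\in J$, and the triangle inequality for $j\notin J$. Averaging over $j$ and maximising over $J$, we obtain
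\begin{align}\label{eq:Hu}
H_{2/k}(u)\leq\lambda_1H_2(s_1)+\sum_{i=2}^k\lambda_iF_\infty(s_i)\leq m+\eta-2k\lambda_1\eta\leq m-\eta.
\end{align}

Third, let $J^*$ be the almost surely unique transversal that marks the smallest $|G^j|$ in each block. Let $\mathcal F$ be generated by $J^*$ and the signs of $G^1,\ldots,G^n$, and let $V:=\E[G\mid\mathcal F]$. Because the signs are $\mathcal F$-measurable, $|V^j|=\E[\,|G^j|\mid\mathcal F]$ for every $j$. Any atom of $\mathcal F$ can be carried to any other by changing signs and permuting coordinates within blocks. These maps preserve $\gamma_n$, the function $F_\infty$, and each block minimum $\min_{j\in B_\ell}|s^j|$. Hence $F_\infty(G)$ and the block minima of $G$ are independent of $\mathcal F$, and so
\[ F_\infty(V)=m,\qquad |V^j|=\E M\leq2/k\quad\text{for all }j\in J^*. \]
By \eqref{eq:H2}, $H_{2/k}(V)=m$. Comparing with \eqref{eq:Hu}, we see that $V$ is almost surely at distance at least $\eta\sqrt n$ from $\conv_k(A')$. Proposition \ref{prop:near} now gives $\gamma_n(K)\leq e^{-n\eta^2/2}\leq\theta$ for every convex $K\subseteq\conv_k(A')$.
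\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:J} without Gaussian concentration}\label{sec:app}

Let $f_j:\R\to\R$ be $a_j$-Lipschitz for $1\leq j\leq n$, where $\sum_ja_j^2=L^2>0$. If $Z'$ is an independent copy of $Z$ and $t>0$, then Jensen's inequality and symmetry give
\[ \E e^{t(f_j(Z)-\E f_j(Z))}\leq\E\cosh\big(t(f_j(Z)-f_j(Z'))\big)\leq\E\cosh\big(ta_j(Z-Z')\big)=e^{t^2a_j^2}. \]
By independence and Markov's inequality with $t=r/(2L^2)$,
\begin{align}\label{eq:chernoff}
\P\Big(\sum_{j=1}^n\big(f_j(G^j)-\E f_j(Z)\big)\geq r\Big)\leq e^{-r^2/(4L^2)}.
\end{align}
This applies to $F_k$ and $F_\infty$, and gives $\gamma_n(A)\geq1-2e^{-n\delta^2/4}$.

Now let $K\subseteq\conv_k(A)$ be convex, and fix $\sigma\in\{-1,1\}^n$. By Proposition \ref{prop:far}, $K$ misses the open ball of radius $\delta\sqrt n$ around $m\sigma$. Hence $K$ lies in a half-space $\{x:\langle\xi,x-m\sigma\rangle\geq\delta\sqrt n\}$ with $\|\xi\|_2=1$. Conditionally on having sign pattern $\sigma$, the vector $G$ has the law of $(\sigma^j|G^j|)_{j\leq n}$. By \eqref{eq:chernoff} with $f_j(z)=\xi^j\sigma^j|z|$, the conditional probability that $G\in K$ is at most $e^{-n\delta^2/4}$. Averaging over $\sigma$ gives $\gamma_n(K)\leq e^{-n\delta^2/4}$. Since $\delta^2/4\geq e^{-13k^2}$, Theorem \ref{thm:J} follows as in Section \ref{sec:overview}, now with $c=1/6$ and $C=2$.

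\end{document}
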